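\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{assmix}{Assumption (Mix)}
\newtheorem*{assvol}{Assumption (Vol)}
\newtheorem*{assent}{Assumption (Ent)}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\KL}{KL}

\title[Finitary codings over amenable groups]{Finitary codings over amenable groups:\\ the finite volume case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider entropy-preserving factor maps with finite expected coding volume between Bernoulli shifts, and more generally between equilibrium states, over an amenable group. We prove that the beta function, which for a Bernoulli shift is $\sum_a p_a^t$, cannot decrease along such a map. Hence two Bernoulli shifts that are factors of each other by such maps have the same probability vector up to a permutation. This extends Schmidt's theorem from $\Z$ to $\Z^d$ and all countably infinite amenable groups, and from isomorphisms to weak isomorphisms. The main step is to show that these maps conserve energy differences exactly.
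\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a countably infinite amenable group $G$, for instance $\Z^d$, and let it act on the configuration space $A^G$ over a finite alphabet $A$ by $(ux)_v=x_{u^{-1}v}$. Let $\mu$ and $\nu$ be invariant Borel probability measures on two such spaces. A \emph{factor map} from $\mu$ to $\nu$ is a measurable, almost everywhere equivariant map $\varphi$ with $\varphi_*\mu=\nu$. A finite set $W\subset G$ is a \emph{window} for $x$ if $\varphi(x')_e=\varphi(x)_e$ for $\mu$-almost every $x'$ that agrees with $x$ on $W$. The map $\varphi$ is \emph{finitary} if almost every $x$ has a window. It has \emph{finite expected coding volume} if windows $W(x)$ can be chosen measurably with
\begin{equation}\label{eq:volume}
  \int |W(x)|\dd\mu(x)<\infty .
\end{equation}
On $\Z^d$ it is customary to take centred cubes as windows, and then \eqref{eq:volume} asks for a finite $d$-th moment of the coding radius. We allow windows of any shape.

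\medskip

This paper concerns the case where the entropies $h(\mu)$ and $h(\nu)$ are equal. The basic examples are the Bernoulli measures $p^G$; throughout, probability vectors $p$ and $q$ are finite and have positive entries. Two Bernoulli shifts of equal entropy are finitarily isomorphic, by Keane and Smorodinsky \cite{KS} for $\Z$ and by Seward \cite{Seward} for every countably infinite group. The problem is to decide when this can be achieved under the constraint \eqref{eq:volume}.

\medskip

For $G=\Z$ the answer is classical. After obstructions had been found by Parry \cite{Parry}, Krieger \cite{Krieger} and Parry--Schmidt \cite{PS}, Schmidt \cite{Schmidt} proved that an isomorphism of Markov chains which satisfies \eqref{eq:volume} in both directions, with intervals as windows, preserves Tuncel's beta function \cite{Tuncel}. For Bernoulli shifts this forces $p$ and $q$ to agree up to a permutation. Less is known for factor maps, and for other groups. Harvey and Peres \cite{HP} showed that an entropy-preserving factor map $p^\Z\to q^\Z$ whose coding radius has a finite moment of order $1/2$ preserves the variance of the information function. Gabor \cite{Gabor} extended this to $\Z^d$, with the moment of order $d/2$, and obtained Schmidt's conclusion on $\Z^d$ when the coding radius has exponential tails. To our knowledge, whether the natural hypothesis \eqref{eq:volume} suffices has remained open for $d\geq2$, even for isomorphisms. The situation is much more flexible when there is entropy to spare; see for example \cite{HHPR,Spinka,MS}.

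\medskip

We work with equilibrium states, so as to include Markov random fields. The terms in the following Assumption are recalled in Subsection \ref{subsec:setup}. There $P_X(f)$ denotes the topological pressure of $f$ on $X$.

\begin{assmix}
The set $X\subset A^G$ is a strongly irreducible subshift of finite type, the function $f:A^G\to\R$ depends on finitely many coordinates, and $\mu$ is an invariant probability measure on $X$ with $h(\mu)+\int f\dd\mu=P_X(f)$.
\end{assmix}

The \emph{beta function} of such a triple $(X,f,\mu)$ is
\begin{equation}\label{eq:beta}
  \beta_\mu(t)=\exp\big(P_X(tf)-tP_X(f)\big),\qquad t\in\R .
\end{equation}
It depends only on $\mu$ (Remark \ref{rem:intrinsic}). A Bernoulli measure $\mu=p^G$ satisfies (Mix) with $X=A^G$ and $f(x)=\log p_{x_e}$, and then $\beta_\mu(t)=\sum_a p_a^t$. For a mixing Markov chain on $\Z$, formula \eqref{eq:beta} gives Tuncel's function.

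\begin{theorem}\label{thm:main}
Let $G$ be a countably infinite amenable group. Let $(X,f,\mu)$ and $(Y,g,\nu)$ satisfy Assumption \textup{(Mix)}, with $h(\mu)=h(\nu)$. If there is a factor map from $\mu$ to $\nu$ with finite expected coding volume, then
\[
  \beta_\mu(t)\leq\beta_\nu(t)\qquad\text{for all }t\in\R .
\]
\end{theorem}

Since the map need not be invertible, the Theorem can be applied to two unrelated maps going in opposite directions. This settles the problem above.

\begin{corollary}\label{cor:schmidt}
Let $G$ be a countably infinite amenable group, and let $(X,f,\mu)$ and $(Y,g,\nu)$ satisfy \textup{(Mix)}. If each of $\mu,\nu$ is a factor of the other with finite expected coding volume, then $\beta_\mu=\beta_\nu$. In particular, the following are equivalent:
\begin{enumerate}
\item there is an isomorphism $\varphi$ from $p^G$ to $q^G$ such that $\varphi$ and $\varphi^{-1}$ have finite expected coding volume;
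\item each of $p^G,q^G$ is a factor of the other with finite expected coding volume;
\item $p$ and $q$ agree up to a permutation.
\end{enumerate}
\end{corollary}

We have not found the implication (2)$\Rightarrow$(3) in the literature even for $G=\Z$. It is false for the free group of rank two; see Section \ref{sec:free}. A single factor map already imposes concrete restrictions.

\begin{corollary}\label{cor:one-sided}
Suppose that $p$ and $q$ have the same entropy, and that $q^G$ is a factor of $p^G$ with finite expected coding volume. Then $p$ has at most as many entries as $q$, and
\[
  \min q\leq\min p\leq\max p\leq\max q .
\]
In particular, if $q$ is uniform then so is $p$.
\end{corollary}

We do not know whether a single factor map forces $\beta_\mu=\beta_\nu$; see Question \ref{q:strict}.

The beta function records the pressure at all temperatures, so it detects a phase transition even when $\mu$ is far from critical. The subcritical Ising model is a finitary factor of an i.i.d.\ process \cite{vdBS}, even of a finite-valued one with finite expected coding volume \cite{Spinka}. In contrast, we have:

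\begin{corollary}\label{cor:ising}
Let $\mu$ be an equilibrium state of the nearest-neighbour Ising model on $\Z^2$, with no external field and at any inverse temperature $b>0$. There is no $p$ such that each of $\mu$ and $p^{\Z^2}$ is a factor of the other with finite expected coding volume.
\end{corollary}

As in Schmidt's argument on $\Z$, we prove Theorem \ref{thm:main} by freezing a typical configuration outside a large finite set and letting it vary inside. The configurations that dominate the resulting sums are very atypical, so approximating $\varphi$ in measure by a local map is not enough. What we use is an exact identity: $\varphi$ is injective on homoclinic classes, and carries energy differences for $f$ to energy differences for $g$ (Propositions \ref{prop:injective} and \ref{prop:energy}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}\label{subsec:setup}
We fix a F{\o}lner sequence, that is, nonempty finite sets $B_n\subset G$ with $|B_nu\setminus B_n|=o(|B_n|)$ for every $u\in G$. We write $x_B$ for the restriction of $x$ to $B\subset G$, and $X_B=\{x_B\mid x\in X\}$.

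A \emph{subshift} is a nonempty closed invariant set $X\subset A^G$. It is of \emph{finite type} if there is a finite $M\subset G$ such that $x\in X$ whenever $x_{vM}\in X_{vM}$ for all $v\in G$. It is \emph{strongly irreducible} if there is a finite $M\subset G$ such that for all $x,z\in X$ and all finite $F\subset G$, some point of $X$ agrees with $z$ on $F$ and with $x$ outside $FM$.

For $f:A^G\to\R$ put $f_v(x)=f(v^{-1}x)$ and $S_Bf=\sum_{v\in B}f_v$. If $f(x)$ depends only on $x_M$, then $f_v(x)$ depends only on $x_{vM}$. Entropy and pressure are given by
\begin{equation}\label{eq:pressure}
\begin{split}
  h(\mu)&=\lim_{n\to\infty}\frac{H(x_{B_n})}{|B_n|},\\
  P_X(f)&=\lim_{n\to\infty}\frac1{|B_n|}\log\sum_{a\in X_{B_n}}\ \max_{x\in X,\ x_{B_n}=a}e^{S_{B_n}f(x)} ,
\end{split}
\end{equation}
where $H$ is Shannon entropy and $x$ has law $\mu$ in the first formula. These limits exist and do not depend on the F{\o}lner sequence. Moreover, every finite generating partition computes the entropy, and entropy does not increase under factor maps. For these facts see \cite{MO} and \cite[Chapter 9]{KL}.

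The two hypotheses on the map enter at different places, so we name them separately.

\begin{assvol}
The triples $(X,f,\mu)$ and $(Y,g,\nu)$, with alphabets $A$ and $A'$, satisfy (Mix), and $\varphi:X\to Y$ is a factor map with windows $W(x)$ satisfying \eqref{eq:volume}.
\end{assvol}

\begin{assent}
Assumption (Vol) holds, and $h(\mu)=h(\nu)$.
\end{assent}

We fix one finite set $M\ni e$ that witnesses both properties of $X$ above, and such that $f$ and $g$ depend only on the coordinates in $M$.

\subsection{Notation}\label{subsec:notation}
Two configurations are \emph{homoclinic} if they differ at finitely many sites. For $x\in X$ and finite $B\subset G$, let $[x]_B$ be the set of $x'\in X$ that agree with $x$ outside $B$. The \emph{energy difference} of a homoclinic pair is
\[
  \Delta f(x,x')=\sum_{v\in G}\big(f_v(x')-f_v(x)\big).
\]
This is a finite sum, and $\Delta f(x,x')+\Delta f(x',x'')=\Delta f(x,x'')$. With $C=2|M|\,\|g\|_\infty$, any homoclinic $y,y'\in (A')^G$ satisfy
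\begin{equation}\label{eq:lipschitz}
  |\Delta g(y,y')|\leq C\cdot\big|\{v\in G\mid y_v\neq y'_v\}\big| .
\end{equation}
Error terms $o(|B_n|)$ may depend on $t$ and on the data in (Vol), but they are uniform in the configurations involved.

We shall use the following packing fact twice. For a finite set $K\ni e$ and all large $n$, there are $v_1,\dots,v_m\in G$ such that
\begin{equation}\label{eq:packing}
  v_1K,\dots,v_mK\text{ are disjoint subsets of }B_n,\qquad m\geq\frac{|B_n|}{2|K|^2}.
\end{equation}
Indeed, for large $n$ at least half of the $v\in B_n$ have $vK\subset B_n$. If the disjoint family is maximal, each such $v$ lies in some $v_iKK^{-1}$.

\subsection{The Gibbs property}\label{subsec:gibbs}
For $x\in X$, $t\in\R$ and finite $B\subset G$, put
\[
  Z_B(t;x)=\sum_{x'\in[x]_B}e^{t\Delta f(x,x')} .
\]
The Lanford--Ruelle theorem \cite{LR}, which holds for subshifts of finite type over all countable amenable groups \cite{BGMT}, says that a measure $\mu$ as in (Mix) is a \emph{Gibbs measure}. This means that for every finite $B$ and almost every $x$, the conditional law of $\mu$ given $x_{G\setminus B}$ assigns to $x'\in[x]_B$ the mass
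\begin{equation}\label{eq:gibbs}
  e^{\Delta f(x,x')}/Z_B(1;x).
\end{equation}
For Bernoulli measures this is immediate.

Call a subset of $X$ \emph{saturated} if it is $G$-invariant and is a union of homoclinic classes of $X$. The masses \eqref{eq:gibbs} are positive, so if $N$ is a null set, then so is $\{x\mid [x]_B\cap N\neq\emptyset\}$. As $G$ is countable, every conull set contains a saturated conull Borel set.

The next Lemma is standard, but its proof is brief.

\begin{lemma}\label{lem:partition}
Suppose \textup{(Mix)}. For every $t\in\R$, uniformly in $x\in X$,
\[
  \log Z_{B_n}(t;x)=|B_n|\,P_X(tf)-tS_{B_n}f(x)+o(|B_n|).
\]
\end{lemma}

\begin{proof}
Write $B=B_n$. If $x'\in[x]_B$, then $f_v(x')=f_v(x)$ for $v\notin BM^{-1}$, and so
\[
  \Delta f(x,x')=S_Bf(x')-S_Bf(x)+o(|B|).
\]
Distinct points of $[x]_B$ have distinct restrictions to $B$. Hence \eqref{eq:pressure} gives the upper bound.

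For the lower bound, put $B^-=\{v\in B\mid vM\subset B\}$. Then $|B\setminus B^-|=o(|B|)$, so these sets also form a F{\o}lner sequence. Given $a\in X_{B^-}$, choose $z\in X$ that maximises $tS_{B^-}f(z)$ subject to $z_{B^-}=a$. By strong irreducibility some $x'\in[x]_B$ has $x'_{B^-}=a$. Since $f_v(x')=f_v(z)$ whenever $vM\subset B^-$, we have $S_Bf(x')=S_{B^-}f(z)+o(|B|)$. Now sum over $a$ and apply \eqref{eq:pressure} along the sets $B^-$.
\end{proof}

By \eqref{eq:gibbs}, the conditional mass of $x$ itself is $1/Z_B(1;x)$. So the Lemma and (Mix) give
\begin{equation}\label{eq:cond-entropy}
  H(x_{B_n}\mid x_{G\setminus B_n})=\int\log Z_{B_n}(1;x)\dd\mu(x)=|B_n|\,h(\mu)+o(|B_n|).
\end{equation}

\begin{remark}\label{rem:intrinsic}
The $t$-th powers of the masses \eqref{eq:gibbs} add up to $Z_B(t;x)/Z_B(1;x)^t$. For $B=B_n$ this equals $\beta_\mu(t)^{|B_n|}e^{o(|B_n|)}$, so $\beta_\mu$ is determined by $\mu$.
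\end{remark}

\subsection{Windows}\label{subsec:windows}
Suppose (Vol). The window of $x$ at a site $v$ is $W_v(x)=vW(v^{-1}x)$. For finite $F\subset G$, the sites whose windows meet $F$ form the set
\[
  I(x,F)=\{v\in G\mid W_v(x)\cap F\neq\emptyset\}.
\]
Note that $W_{uv}(ux)=uW_v(x)$ and $I(ux,uF)=uI(x,F)$.

\begin{lemma}\label{lem:influence}
Suppose \textup{(Vol)}. Then $\int|I(x,F)|\dd\mu(x)<\infty$ for every finite $F\subset G$, and
\[
  \int|I(x,B_n)\setminus B_n|\dd\mu(x)=o(|B_n|).
\]
\end{lemma}

\begin{proof}
Put $\omega(s)=\mu\{x\mid s\in W(x)\}$, so that $\sum_{s\in G}\omega(s)<\infty$ by \eqref{eq:volume}. By invariance, $u\in W_v(x)$ with probability $\omega(v^{-1}u)$. Thus the first integral is at most $|F|\sum_s\omega(s)$. The second is at most
\[
  \sum_{u\in B_n}\sum_{v\notin B_n}\omega(v^{-1}u)=\sum_{s\in G}\omega(s)\,|B_ns^{-1}\setminus B_n| .
\]
Divide by $|B_n|$ and use dominated convergence.
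\end{proof}

\begin{lemma}\label{lem:good-set}
Suppose \textup{(Vol)}. There is a saturated conull Borel set $X_0\subset X$, meeting no null cylinder, on which $\varphi$ is equivariant, all the sets $I(x,F)$ are finite, and
\begin{equation}\label{eq:window}
  x,x'\in X_0\text{ agree on }W_v(x)\quad\Longrightarrow\quad\varphi(x)_v=\varphi(x')_v .
\end{equation}
In particular, if $x\in X_0$ and $x'\in[x]_F$, then $\varphi(x')$ agrees with $\varphi(x)$ outside $I(x,F)$.
\end{lemma}

\begin{proof}
There are countably many cylinders. Discard the null ones. From each cylinder on which $\varphi(\cdot)_e$ is almost everywhere constant, discard the points where it takes another value. Discard also the points where equivariance fails, where $W(x)$ is not a window, or where some $I(x,F)$ is infinite. Let $X_0$ be a saturated conull Borel subset of what remains. Then \eqref{eq:window} holds for $v=e$ by construction, and for all $v$ by equivariance.
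\end{proof}

In the last statement of the Lemma, the set $I(x,F)$ is computed from $x$ alone. The windows of $x'$ may be far larger, and they play no role.

\section{Basic count}\label{sec:count}

In this section we bound a partition function on $Y$ that is indexed by the modifications of a point of $X$. By Lemma \ref{lem:good-set}, for $x\in X_0$, $t\in\R$ and finite $B\subset G$ we may define
\begin{equation}\label{eq:T}
  T_B(t;x)=\sum_{x'\in[x]_B}e^{t\Delta g(\varphi(x),\varphi(x'))}\ \geq\ 1 .
\end{equation}

\begin{proposition}\label{prop:count}
Suppose \textup{(Vol)}, and suppose that $\varphi$ is injective on every homoclinic class in $X_0$. Then for every $t\in\R$,
\[
  \int\log T_{B_n}(t;x)\dd\mu(x)\leq|B_n|\Big(P_Y(tg)-t\int g\dd\nu\Big)+o(|B_n|).
\]
\end{proposition}

Two things are needed to pass from this to Theorem \ref{thm:main}. One is the injectivity hypothesis, which is verified in Section \ref{sec:injective}. The other is the equality $T_B=Z_B$. It is proved in Section \ref{sec:energy}, using the case $t=1$ of the Proposition.

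\begin{proof}
Write $B=B_n$. Fix $x\in X_0$, and put $y=\varphi(x)$ and $J=I(x,B)\setminus B$. If $x'\in[x]_B$, then $y'=\varphi(x')$ agrees with $y$ outside $B\cup J$. Hence $g_v(y')=g_v(y)$ for $v\notin(B\cup J)M^{-1}$, and
\[
  \big|\Delta g(y,y')-S_Bg(y')+S_Bg(y)\big|\leq C|J|+o(|B|).
\]
The point $y'$ is determined by $y'_B$ and $y'_J$, and $x'$ is determined by $y'$. So each $a\in Y_B$ equals $y'_B$ for at most $|A'|^{|J|}$ points $x'\in[x]_B$. It follows that
\[
  T_B(t;x)\leq|A'|^{|J|}\,e^{C|t||J|+o(|B|)}\,e^{-tS_Bg(y)}\sum_{a\in Y_B}\ \max_{z\in Y,\ z_B=a}e^{tS_Bg(z)} .
\]
Taking logarithms and using \eqref{eq:pressure}, we get
\[
  \log T_B(t;x)\leq|B|\,P_Y(tg)-tS_Bg(\varphi(x))+\big(C|t|+\log|A'|\big)|J|+o(|B|).
\]
Integrate over $x$, using $\varphi_*\mu=\nu$ and Lemma \ref{lem:influence}.
\end{proof}

\section{Injectivity}\label{sec:injective}

The following is a measurable relative of Moore's Garden of Eden theorem \cite{Moore}: a map that identifies homoclinic points loses entropy. Its proof makes no use of windows.

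\begin{proposition}\label{prop:injective}
Suppose \textup{(Ent)}. After passing to a saturated conull subset of $X_0$, the map $\varphi$ is injective on every homoclinic class in $X_0$.
\end{proposition}

\begin{proof}
Let $x$ have law $\mu$, and put $y=\varphi(x)$. The partition of $X$ according to the value of $(x_e,y_e)$ is finite and generating, so it has entropy $h(\mu)$. Therefore
\begin{align*}
  H(x_{B_n}\mid y)&\leq H(x_{B_n},y_{B_n})-H(y_{B_n})\\
  &=|B_n|\big(h(\mu)-h(\nu)\big)+o(|B_n|)=o(|B_n|).
\end{align*}
Let $F\ni e$ be finite, and take $v_1,\dots,v_m$ as in \eqref{eq:packing} with $K=F$. By the chain rule and invariance,
\[
  H(x_{B_n}\mid y)\geq\sum_{i=1}^mH(x_{v_iF}\mid y,\,x_{G\setminus v_iF})=m\,H(x_F\mid y,\,x_{G\setminus F}).
\]
Letting $n\to\infty$ gives $H(x_F\mid y,x_{G\setminus F})=0$. So there is a Borel map $\theta_F$ with $x_F=\theta_F(\varphi(x),x_{G\setminus F})$ almost everywhere.

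Shrink $X_0$, keeping it saturated and conull, so that this holds on $X_0$ for every such $F$. Two points of $X_0$ that agree outside $F$ and have the same image are then equal.
\end{proof}

From now on $X_0$ denotes this smaller set.

\section{Conservation of energy}\label{sec:energy}

\begin{proposition}\label{prop:energy}
Suppose \textup{(Ent)}. For almost every $x\in X$ and every $x'\in X$ homoclinic to $x$,
\[
  \Delta g(\varphi(x),\varphi(x'))=\Delta f(x,x').
\]
\end{proposition}

For an isomorphism, this expresses the invariance of a Radon--Nikodym cocycle, which on $\Z$ underlies the invariants of \cite{Krieger,PS}. For a factor map we adapt the perturbation argument behind the Lanford--Ruelle theorem (cf.\ \cite{LR,BGMT}). If the identity failed, resampling many distant patches of $x$ would produce more free energy than Proposition \ref{prop:count} allows. Since $\varphi$ is not local, we must first show that the effects of distant patches nearly add up.

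Fix a finite set $F\ni e$ for the rest of the section, and let $K$ range over the finite subsets of $G$ containing $FM^{-1}M$. Call $x\in X_0$ \emph{$K$-good} if
\[
  I(x,F)M^{-1}\subset K\qquad\text{and}\qquad W_u(x')\subset K\ \text{ for all }u\in I(x,F),\ x'\in[x]_F ,
\]
and \emph{$K$-bad} otherwise. Only finitely many finite sets occur here, so every $x\in X_0$ is $K$-good once $K$ is large enough. By Lemma \ref{lem:influence} and dominated convergence,
\begin{equation}\label{eq:eta}
  \eta(K):=\int_{\{x\text{ is $K$-bad}\}}|I(x,F)|\dd\mu(x)\longrightarrow0\qquad\text{as }K\uparrow G .
\end{equation}

\begin{lemma}\label{lem:additive}
Suppose \textup{(Vol)}. Let $v_1K,\dots,v_mK$ be disjoint, let $x\in X_0$, and let $x^i\in[x]_{v_iF}$ for $1\leq i\leq m$. Let $x'$ be the configuration that agrees with $x^i$ on $v_iF$ for each $i$, and with $x$ elsewhere. Then $x'\in X_0$, and
\[
  \Big|\Delta g(\varphi(x),\varphi(x'))-\sum_{i=1}^m\Delta g(\varphi(x),\varphi(x^i))\Big|
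  \leq2C\sum_{i:\ v_i^{-1}x\text{ is $K$-bad}}|I(x,v_iF)| .
\]
\end{lemma}

\begin{proof}
The configuration $x'$ agrees with $x^i$ on all of $v_iK$, and a translate $uM$ that meets $v_iF$ lies in $v_iK$. So on each $uM$, the configuration $x'$ agrees with $x$ or with some $x^i$. Hence $x'\in X$, and $x'\in X_0$ by saturation.

Put $y=\varphi(x)$, $y'=\varphi(x')$, $y^i=\varphi(x^i)$ and $I_i=I(x,v_iF)$. Call $i$ good or bad according as $v_i^{-1}x$ is $K$-good or $K$-bad. By Lemma \ref{lem:good-set}, $y^i=y$ outside $I_i$, and $y'=y$ outside $\bigcup_iI_i$. If $i$ is good and $u\in I_i$, then $W_u(x^i)\subset v_iK$. Applying \eqref{eq:window} to $x^i$ and $x'$, we see that
\begin{equation}\label{eq:good-agree}
  y'=y^i\ \text{ on }I_i\qquad\text{for every good }i .
\end{equation}

For good $i$ the sets $I_iM^{-1}\subset v_iK$ are pairwise disjoint. Define $\tilde y\in(A')^G$ to be $y^i$ on $I_i$ for each good $i$, and $y$ elsewhere. No translate $uM$ meets two of these sets $I_i$, so
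\[
  \Delta g(y,\tilde y)=\sum_{i\text{ good}}\Delta g(y,y^i).
\]
By \eqref{eq:good-agree}, $y'$ and $\tilde y$ can differ only on $\bigcup_{i\text{ bad}}I_i$. The expression to be estimated equals $\Delta g(\tilde y,y')-\sum_{i\text{ bad}}\Delta g(y,y^i)$, and \eqref{eq:lipschitz} bounds each of these two terms by $C\sum_{i\text{ bad}}|I_i|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
We begin by expressing the failure of the identity on $F$ as a relative entropy. For $x\in X_0$, let $\mathcal A(x)=\{x'_F\mid x'\in[x]_F\}$. For $a\in\mathcal A(x)$, let $x^a$ be the point of $[x]_F$ with restriction $a$, and put
\[
  U_x(a)=\Delta g(\varphi(x),\varphi(x^a)).
\]
By \eqref{eq:lipschitz} we have $|U_x(a)|\leq C|I(x,F)|$, which is integrable. Define probability vectors on $\mathcal A(x)$ by
\[
  \gamma_x(a)=\frac{e^{\Delta f(x,x^a)}}{Z_F(1;x)},\qquad \kappa_x(a)=\frac{e^{U_x(a)}}{T_F(1;x)} ,
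\]
and extend them by zero to $A^F$. Since energy differences are additive, both vectors depend only on $x_{G\setminus F}$. Moreover $\mathcal A(x)$ and $\gamma_x$ depend only on $x_{K\setminus F}$, for any $K\supset FM^{-1}M$.

For a measurable family $\lambda=(\lambda_x)$ of probability vectors on $\mathcal A(x)$, put
\begin{align*}
  \Phi(\lambda)&=\int\Big(H(\lambda_x)+\sum_a\lambda_x(a)U_x(a)\Big)\dd\mu(x)\\
  &=\int\Big(\log T_F(1;x)-\KL(\lambda_x\,\|\,\kappa_x)\Big)\dd\mu(x),
\end{align*}
where $\KL$ denotes relative entropy. Then
\[
  \alpha:=\Phi(\kappa)-\Phi(\gamma)=\int\KL(\gamma_x\,\|\,\kappa_x)\dd\mu(x)\geq0 .
\]
It suffices to prove that $\alpha=0$. Indeed, in that case $\gamma_x=\kappa_x$ almost everywhere. As $\Delta f(x,x^a)$ and $U_x(a)$ both vanish at $a=x_F$, they then agree for all $a\in\mathcal A(x)$. There are countably many $F$, so the Proposition follows.

Suppose then that $\alpha>0$. By \eqref{eq:gibbs}, if $x$ has law $\mu$ and $a$ is drawn from $\gamma_x$, the pairs $(x,x^a)$ and $(x^a,x)$ have the same law. Since $\Delta g$ is antisymmetric, $U_x(a)$ has mean zero, and so
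\begin{equation}\label{eq:Phi-gamma}
  \Phi(\gamma)=\int H(\gamma_x)\dd\mu(x).
\end{equation}
Let $\kappa^K$ be the conditional expectation of $\kappa$ given $x_{K\setminus F}$. Each $\kappa^K_x$ is a probability vector on $\mathcal A(x)$, because $\mathcal A(x)$ is determined by $x_{K\setminus F}$. Along an increasing sequence of sets $K$ exhausting $G$, the martingale theorem gives $\kappa^K\to\kappa$ almost everywhere. Hence $\Phi(\kappa^K)\to\Phi(\kappa)$ by dominated convergence. In view of \eqref{eq:eta}, we can fix $K$ with
\begin{equation}\label{eq:gain}
  \Phi(\kappa^K)-\Phi(\gamma)-2C\eta(K)\geq\alpha/2 .
\end{equation}

We now resample. Let $B=B_n$ with $n$ large, and take $v_1,\dots,v_m$ as in \eqref{eq:packing}. Let $x$ have law $\mu$. Given $x$, draw $a_1,\dots,a_m$ independently, with $a_i$ distributed according to $\kappa^K_{v_i^{-1}x}$. Put $x^i=v_i\big((v_i^{-1}x)^{a_i}\big)$, and form $x'\in[x]_B$ as in Lemma \ref{lem:additive}. We estimate the quantity
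\[
  \mathcal F=H(x'_B\mid x_{G\setminus B})+\E\,\Delta g(\varphi(x),\varphi(x'))
\]
from both sides.

For the lower bound, let $R=G\setminus\bigcup_iv_iF$. This set contains $G\setminus B$ and every $v_i(K\setminus F)$, and $x'_R=x_R$. Given $x_R$, the patterns $a_i$ are independent with laws $\kappa^K_{v_i^{-1}x}$. So
\[
  H(x'_B\mid x_{G\setminus B})=H(x_{B\cap R}\mid x_{G\setminus B})+m\int H(\kappa^K_x)\dd\mu(x).
\]
No translate $uM$ meets two of the sets $v_iF$. Hence, by \eqref{eq:gibbs}, the original patterns $(v_i^{-1}x)_F$ are also independent given $x_R$, with laws $\gamma_{v_i^{-1}x}$. With \eqref{eq:Phi-gamma}, this gives
\[
  H(x_B\mid x_{G\setminus B})=H(x_{B\cap R}\mid x_{G\setminus B})+m\,\Phi(\gamma).
\]
Finally, Lemma \ref{lem:additive} and the invariance of $\mu$ give
\[
  \E\,\Delta g(\varphi(x),\varphi(x'))\geq m\int\sum_a\kappa^K_x(a)U_x(a)\dd\mu(x)-2Cm\,\eta(K).
\]
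Combining these three formulas with \eqref{eq:gain}, and then using \eqref{eq:cond-entropy} and \eqref{eq:packing}, we obtain
\begin{equation}\label{eq:lower}
  \mathcal F\geq H(x_B\mid x_{G\setminus B})+\frac{m\alpha}{2}\geq|B|\Big(h(\mu)+\frac{\alpha}{4|K|^2}\Big)+o(|B|).
\end{equation}

For the upper bound, consider the probability vector
\[
  \rho_x(z)=e^{\Delta g(\varphi(x),\varphi(z))}/T_B(1;x),\qquad z\in[x]_B .
\]
It depends only on $x_{G\setminus B}$. Relative entropy is non-negative, so $H(x'_B\mid x_{G\setminus B})\leq-\E\log\rho_x(x')$. By Propositions \ref{prop:injective} and \ref{prop:count}, and since $P_Y(g)-\int g\dd\nu=h(\nu)$, this yields
\[
  \mathcal F\leq\int\log T_B(1;x)\dd\mu(x)\leq|B|\,h(\nu)+o(|B|).
\]
As $h(\mu)=h(\nu)$, this contradicts \eqref{eq:lower} for large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The hypotheses of the Theorem are those of Assumption (Ent). Fix $t\in\R$. By Proposition \ref{prop:energy}, $Z_{B_n}(t;x)=T_{B_n}(t;x)$ for almost every $x$. Take logarithms and integrate. Lemma \ref{lem:partition} evaluates the left-hand side, while Propositions \ref{prop:injective} and \ref{prop:count} bound the right-hand side. Dividing by $|B_n|$ and letting $n\to\infty$, we get
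\[
  P_X(tf)-t\int f\dd\mu\leq P_Y(tg)-t\int g\dd\nu .
\]
By (Mix), $\int f\dd\mu=P_X(f)-h(\mu)$ and $\int g\dd\nu=P_Y(g)-h(\nu)$. So the inequality reads
\[
  \log\beta_\mu(t)+t\,h(\mu)\leq\log\beta_\nu(t)+t\,h(\nu),
\]
and the entropy terms cancel. \qed

\section{Consequences}\label{sec:consequences}

Here we derive the Corollaries stated in the Introduction.

\begin{proof}[Proof of Corollary \ref{cor:schmidt}]
If $\mu$ and $\nu$ are factors of each other, then $h(\mu)=h(\nu)$. Applying Theorem \ref{thm:main} in each direction gives $\beta_\mu=\beta_\nu$.

The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are trivial. If (2) holds, then $\sum_ap_a^t=\sum_aq_a^t$ for all $t\in\R$. The functions $t\mapsto r^t$ with $r>0$ are linearly independent. Hence every $r$ occurs equally often in $p$ and in $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one-sided}]
Theorem \ref{thm:main} gives $\sum_ap_a^t\leq\sum_aq_a^t$ for all $t$. Setting $t=0$ compares the numbers of entries. Letting $t\to+\infty$ compares the largest entries, and letting $t\to-\infty$ the smallest.
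\end{proof}

\begin{remark}
Let $p$ have one entry $1/4$ and twelve entries $1/16$. Let $q$ have six entries $1/8$ and eight entries $1/32$. With $r=2^{1-t}$,
\[
  \sum_ap_a^t-\sum_aq_a^t=\tfrac14\,r^2(1-r)^3 .
\]
The triple zero at $t=1$ means that $p$ and $q$ have the same entropy and the same variance of information. So the variance obstruction of \cite{HP,Gabor} does not separate them. However, the difference changes sign. By Theorem \ref{thm:main}, neither of $p^G,q^G$ is a factor of the other with finite expected coding volume.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:ising}]
Here $X=\{-1,1\}^{\Z^2}$ and $f=bf_0$, where
\[
  f_0(x)=x_{(0,0)}\big(x_{(1,0)}+x_{(0,1)}\big).
\]
By Onsager's formula \cite{Onsager}, the function $s\mapsto P_X(sf_0)$ is not real-analytic at $s=b_c=\frac12\log(1+\sqrt2)$. Thus $\beta_\mu$ is not real-analytic at $t=b_c/b$. On the other hand, $t\mapsto\sum_ap_a^t$ is real-analytic on $\R$. Now apply Corollary \ref{cor:schmidt}.
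\end{proof}

Our count compares modifications of $x$ with modifications of $\varphi(x)$ in one direction only, and it gives no reverse inequality.

\begin{question}\label{q:strict}
Can the inequality in Theorem \ref{thm:main} be strict for some $t$, when $\mu$ and $\nu$ are Bernoulli measures?
\end{question}

On $\Z^d$, this cannot happen if the coding radius has exponential tails \cite{Gabor}.

\section{The case of free groups}\label{sec:free}

In this section $G$ is no longer amenable. We use Meshalkin's vectors $p=(\frac12,\frac18,\frac18,\frac18,\frac18)$ and $q=(\frac14,\frac14,\frac14,\frac14)$, both of entropy $\log4$.

\begin{proposition}\label{prop:free}
If $G$ is the free group on generators $s_1,s_2$, then each of $p^G,q^G$ is a factor of the other by a map whose window does not depend on $x$.
\end{proposition}

\begin{proof}
The Ornstein--Weiss map $x\mapsto(x_v+x_{vs_1},\,x_v+x_{vs_2})_{v\in G}$, with sums modulo $2$, sends the uniform Bernoulli measure on two symbols to the uniform Bernoulli measure on four symbols \cite{OW}. To go from $p^G$ to $q^G$, merge the last four symbols and then apply this map. To go back, regard a symbol of $q$ as two fair bits and apply the map to the first bit. This gives eight equally likely symbols, and merging four of them produces $p^G$.
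\end{proof}

So amenability cannot be dropped from Corollary \ref{cor:one-sided}, or from the implication (2)$\Rightarrow$(3) of Corollary \ref{cor:schmidt}. The maps above are not invertible, however, and the following remains open.

\begin{question}
Does the implication (1)$\Rightarrow$(3) of Corollary \ref{cor:schmidt} hold for non-abelian free groups?
\end{question}

\end{document}
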